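\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\poly}{\operatorname{poly}}
\begin{document}

\title{A L\"owdin Rule for $2$-Orthogonal Group Functions and the Cost of the $p$-Orthogonality Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\"owdin's determinant rule is extended to antisymmetrized products of $r$ correlated groups of fermions, of arbitrary sizes, in which each group is $2$-orthogonal to the products of the others. The overlap is a signed sum over permutations of the groups, and each cycle is evaluated by letting one-particle operators act on a single group. Overlaps and Hamiltonian matrix elements are obtained in $2^r$ times a polynomial number of operations. This is the last level of the $p$-orthogonality hierarchy at which such a bound can be expected: the overlap problem is $\#\mathrm P$-hard but fixed-parameter tractable for $p=2$, and $\#\mathrm W[1]$-hard for $p\geq3$. For weakly overlapping $2$-orthogonal groups, a linked-cluster expansion is shown to converge under an explicit condition on one-particle density matrices.
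\end{abstract}

\section{Introduction}

The overlap of two antisymmetrized products is simple in two classical situations. For one-particle factors it is L\"owdin's determinant \cite{Lowdin}, and for strongly orthogonal groups it factorizes \cite{McWeeny}. Cassam-Chena\"{\i} \cite{CC} placed strong orthogonality at the bottom of a hierarchy of constraints, called $p$-orthogonality. He showed that $p$-orthogonality between one group and the product of the others removes terms from the expansion of a matrix element. The remaining terms still run over products of determinants taken from all the groups. For $r$ groups of $L$ determinants each, there can be $L^r$ such products at every level $p\geq2$.

Later work has concentrated on two-electron groups, or geminals. Cassam-Chena\"{\i} and Rassolov studied $2$-orthogonality constraints for them \cite{CR}. Cassam-Chena\"{\i}, Perez and Accomasso \cite{CPA} expressed the general geminal overlap as a sum over pairs of permutations. They imposed $2$-orthogonality in a permutationally invariant form, and simplified the matrix elements for one family of solutions, the 2D-block geminals (see \cite{Review} for a recent review). Without any constraint, a geminal product is a sum of $2^{r-1}$ geminal powers \cite{KN}, which gives overlaps at a cost of $4^r$ times a polynomial. For larger non-orthogonal groups there are diagrammatic expansions in the number of exchanged particles \cite{KZ,WK}. We know of no closed rule for general $2$-orthogonal groups, and of no earlier method that removes $r$ from the exponent of $L$.

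The difficulty is visible on the three pairs $a_2^\dagger a_3^\dagger|0\rangle$, $a_3^\dagger a_1^\dagger|0\rangle$ and $a_1^\dagger a_2^\dagger|0\rangle$. Each is $2$-orthogonal to the other two and to their product. Since any two share only one particle, one might guess that their one-particle density matrices $D_i$ combine as in a determinant. The squared norm of the product would then be $1-\sum_{i<j}\tr D_iD_j+2\,\mathrm{Re}\tr D_1D_2D_3=-2$, whereas it is $0$. The guess omits processes in which one group exchanges two particles with two different partners, and these survive the constraint.

We show that all such processes can be summed exactly. Let $G_i$ be the second-quantized one-particle transition density operator of group $i$. Under permutationally invariant $2$-orthogonality, and for any particle numbers,
\begin{equation}
\langle\Psi'_1\wedge\cdots\wedge\Psi'_r|\Psi_1\wedge\cdots\wedge\Psi_r\rangle
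=\sum_{\pi\in\mathfrak S_r}\sgn(\pi)\prod_{(i_1\ldots i_m)\in\pi}
\langle\Psi'_{i_1}|G_{i_2}\cdots G_{i_m}|\Psi_{i_1}\rangle ,
\label{main}
\end{equation}
where the product runs over the cycles of $\pi$, fixed points included. In the example every cycle has weight $1$, and the sum is $1-3+2=0$.

Section 2 collects the tools. Section 3 proves that the constraint survives the elimination of a group, and deduces Eq.~(\ref{main}) together with its extension to partial contractions. Section 4 gives an exact algorithm, classifies the levels of the hierarchy by their cost, and treats weakly overlapping groups.

\section{Internal spaces and single exchange}

Let $\mathcal H$ be a one-particle space with orthonormal basis $\phi_1,\ldots,\phi_d$ and annihilation operators $a_\mu$. The determinant built on an index set $I$ is written $\phi_I$. Wave functions have a definite particle number and need not be normalized. We write $\iota_\Phi$ for the adjoint of $X\mapsto\Phi\wedge X$; it is the left interior product $\Phi\hookleftarrow$ of \cite{CC}.

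The $p$-internal space of $\Phi\in\wedge^n\mathcal H$ is
\[
\mathcal I^p[\Phi]:=\{\iota_\Omega\Phi:\ \Omega\in\wedge^{n-p}\mathcal H\},
\]
with $\mathcal I^p[\Phi]=\{0\}$ for $p>n$. Two functions are $p$-orthogonal, written $\Phi\perp_pX$, when their $p$-internal spaces are orthogonal. This implies $\Phi\perp_qX$ for all $q\geq p$ \cite[Proposition 1]{CC}. Since $\langle\omega|\iota_\Omega X\rangle=\pm\langle\Omega|\iota_\omega X\rangle$,
\begin{equation}
\Phi\perp_pX\quad\Longleftrightarrow\quad\iota_\omega X=0\ \text{ for all }\omega\in\mathcal I^p[\Phi].
\label{kill}
\end{equation}
The relation is therefore preserved by linear combinations, and by applying any $\iota_\Omega$ to either function.

We shall use two operators,
\begin{equation}
G(X,\Phi):=\sum_{\mu,\nu}\langle a_\nu\Phi|a_\mu X\rangle\,a_\mu^\dagger a_\nu,
\qquad
K(Y,\Phi):=\sum_\mu|a_\mu Y\rangle\langle a_\mu\Phi| .
\end{equation}
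The first requires equal particle numbers in $X$ and $\Phi$, and the second does not. Exchanging the arguments of either gives its adjoint. Directly from the definitions,
\begin{gather}
\langle Y|G(X,\Phi)|Z\rangle=\tr[K(X,Y)K(Z,\Phi)]=\langle\Phi|G(Z,Y)|X\rangle,
\label{swap}\\
G(X,\Phi)Z=\sum_\mu a_\mu^\dagger K(Z,\Phi)\,a_\mu X .
\label{GK}
\end{gather}

A one-particle operator $B=\sum b_{\mu\nu}a_\mu^\dagger a_\nu$ is a derivation of the Grassmann product, and $a_\mu B=Ba_\mu+\sum_\nu b_{\mu\nu}a_\nu$. Hence
\begin{gather}
K(BY,\Phi)=BK(Y,\Phi)+\sum_{\mu,\nu}b_{\mu\nu}|a_\nu Y\rangle\langle a_\mu\Phi|,
\label{KB}\\
[B,K(Y,\Phi)]=K(BY,\Phi)-K(Y,B^\dagger\Phi).
\label{covK}
\end{gather}
The same relation gives $[B,\sum_\mu a_\mu^\dagger Ka_\mu]=\sum_\mu a_\mu^\dagger[B,K]a_\mu$. By Eq.~(\ref{GK}),
\begin{equation}
[B,K(Z,\Phi)]=0\quad\Longrightarrow\quad G(BX,\Phi)Z=B\,G(X,\Phi)Z\ \text{ for every }X.
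\label{assoc}
\end{equation}

The first lemma is an operator form of the truncation found in \cite{CC} at level $2$.

\textbf{Lemma 1:} If $X,\Phi\in\wedge^n\mathcal H$ and $\Phi\perp_2Y$, then
\[
\iota_\Phi(X\wedge Y)=\langle\Phi|X\rangle\,Y-G(X,\Phi)Y .
\]
\textbf{Proof:} For any $Y$, normal ordering gives
\[
\iota_\Phi(X\wedge Y)=\sum_{k=0}^n(-1)^k\sum_{|I|=n-k}X_I\wedge\iota_{\Phi_I}Y,
\qquad X_I:=\iota_{\phi_I}X,\quad\Phi_I:=\iota_{\phi_I}\Phi .
\]
It suffices to check this for $X=\phi_J\wedge\phi_P$ and $\Phi=\phi_J\wedge\phi_Q$, with $J,P,Q$ disjoint. Only the sets $I\subseteq J$ contribute, and both sides equal $(-1)^{|P|}\prod_{\mu\in J}(1-a_\mu^\dagger a_\mu)(\phi_P\wedge\iota_{\phi_Q}Y)$. The terms $k=0,1$ are those of the statement. For $k\geq2$ we have $\Phi\perp_kY$ and $\Phi_I\in\mathcal I^k[\Phi]$, so the term vanishes by Eq.~(\ref{kill}). $\square$

Norms of operators will be Hilbert--Schmidt norms. Equation (\ref{swap}) and Lemma 1 show that, if $\Phi\perp_2Y$,
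\begin{equation}
\|K(Y,\Phi)\|^2=\langle Y|G(\Phi,\Phi)|Y\rangle=\|\Phi\|^2\|Y\|^2-\|\Phi\wedge Y\|^2 .
\label{defect}
\end{equation}

\section{Joint $2$-orthogonality}

\subsection{Definition}

A \emph{system} consists of bra functions $\Psi'_i$ and ket functions $\Psi_i$ in $\wedge^{n_i}\mathcal H$, with $n_i\geq1$ and $i=1,\ldots,r$. We write $\Psi_S:=\bigwedge_{i\in S}\Psi_i$, and $\Psi$ for the full product. A hat marks an omitted factor. The same notation applies to the bras, and $G_i:=G(\Psi_i,\Psi'_i)$.

The system is \emph{jointly $p$-orthogonal} if
\begin{equation}
\Psi'_i\perp_p\Psi_S\quad\text{and}\quad\Psi_i\perp_p\Psi'_S\qquad\text{whenever }i\notin S .
\label{joint}
\end{equation}
This is the constraint of \cite{CC}, imposed for every active group and every set of spectators. For geminals with $\Psi'_i=\Psi_i$ and $p=2$, it is the permutationally invariant condition of \cite{CPA}. In a configuration interaction step, bra and ket differ only in the active group. Equation (\ref{joint}) then holds as soon as each of the two products satisfies it with itself.

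Remark: We may and do assume that all $n_i$ are even, so that the groups commute. If $n_i$ is odd, adjoin a new orbital $t_i$ and use $t_i\wedge\Psi_i$ and $t_i\wedge\Psi'_i$. Overlaps and matrix elements of number-conserving operators on the old orbitals are unchanged. Equation (\ref{kill}) shows that the constraint is preserved, because $t_i$ occurs in no other group. The operator $G_i$ gains a multiple of the occupation number of $t_i$, which does not affect the right-hand side of Eq.~(\ref{main}).

For $p=2$ the constraint involves only three groups at a time. Put
\begin{equation}
T(X,Y;\Phi):=\sum_{\mu,\nu}|a_\mu X\wedge a_\nu Y\rangle\langle a_\mu a_\nu\Phi|
=\sum_\mu(a_\mu X)\wedge K(Y,\Phi)\,a_\mu^\dagger .
\label{T}
\end{equation}
For even $X,Y$, this is symmetric in $X$ and $Y$. Put also $K_2(X,\Phi):=\sum_{\mu,\nu}|a_\mu a_\nu X\rangle\langle a_\mu a_\nu\Phi|$. Its matrix elements are $\langle\Omega|K_2|\Omega'\rangle=2\langle\iota_{\Omega'}\Phi|\iota_\Omega X\rangle$, so it vanishes exactly when $\Phi\perp_2X$. The Leibniz rule gives
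\[
K_2(\Psi_S,\Phi)=\sum_{j\in S}\Psi_{S\setminus j}\wedge K_2(\Psi_j,\Phi)
+2\sum_{\{j,k\}\subseteq S}\Psi_{S\setminus\{j,k\}}\wedge T(\Psi_j,\Psi_k;\Phi).
\]
Joint $2$-orthogonality is thus equivalent to the following conditions, for distinct indices:
\begin{equation}
\Psi'_k\perp_2\Psi_j,\qquad T(\Psi_j,\Psi_l;\Psi'_k)=0,\qquad T(\Psi'_k,\Psi'_l;\Psi_j)=0 .
\label{local}
\end{equation}
In the rest of this section the system is jointly $2$-orthogonal.

\subsection{Elimination of a group}

Lemma 1 removes one group from the product:
\begin{equation}
\iota_{\Psi'_i}\Psi=\langle\Psi'_i|\Psi_i\rangle\,\Psi_{\hat\imath}-\sum_{j\neq i}(G_i\Psi_j)\wedge\Psi_{\hat\imath\hat\jmath}.
\label{step}
\end{equation}
We want each product on the right to satisfy the constraint again. This will follow from a commutation relation.

\textbf{Lemma 2:} For distinct $i,j,k$, we have $[G_i,K(\Psi_j,\Psi'_k)]=0$.\\
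\textbf{Proof:} Write $K=K(\Psi_j,\Psi'_k)$. By Eqs.~(\ref{T}) and (\ref{local}),
\[
\sum_\mu(a_\mu\Psi_i)\wedge Ka_\mu^\dagger=0 .
\]
Compose with $\iota_{a_\nu\Psi'_i}$ on the left and $a_\nu$ on the right, and sum over $\nu$. The range of $K$ consists of contractions of $\Psi_j$, which are $2$-orthogonal to $a_\nu\Psi'_i$. So Lemma 1 applies, and gives
\begin{equation}
KG_i=\sum_{\mu,\nu,\sigma,\tau}\langle a_\tau a_\nu\Psi'_i|a_\sigma a_\mu\Psi_i\rangle\;a_\sigma^\dagger a_\tau\,K\,a_\mu^\dagger a_\nu .
\label{KG}
\end{equation}
The hypotheses are symmetric between bras and kets. Exchanging these, together with $j$ and $k$, turns $K$ into $K^\dagger$ and $G_i$ into $G_i^\dagger$. The adjoint of the resulting identity is
\[
G_iK=\sum_{\mu,\nu,\sigma,\tau}\langle a_\sigma a_\mu\Psi'_i|a_\tau a_\nu\Psi_i\rangle\;a_\nu^\dagger a_\mu\,K\,a_\tau^\dagger a_\sigma .
\]
Rename $\nu\leftrightarrow\sigma$ and $\mu\leftrightarrow\tau$, and anticommute the two annihilators on each side of the scalar product. The two signs cancel, and we obtain the right-hand side of Eq.~(\ref{KG}). $\square$

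\textbf{Lemma 3:} Let $i\neq j$. Deleting group $i$ and replacing $\Psi_j$ by $G_i\Psi_j$ gives a jointly $2$-orthogonal system.\\
\textbf{Proof:} We check those conditions in Eq.~(\ref{local}) that involve $\Psi_j$. Below, $k$ and $l$ are distinct and different from $i,j$.

By Lemma 1, $G_i\Psi_j=\langle\Psi'_i|\Psi_i\rangle\Psi_j-\iota_{\Psi'_i}(\Psi_i\wedge\Psi_j)$. Both terms are $2$-orthogonal to $\Psi'_k$, which is the first condition.

The calculation leading to Eq.~(\ref{covK}), applied to each summation index of $T$, gives
\begin{equation}
[B,T(X,Y;\Phi)]=T(BX,Y;\Phi)+T(X,BY;\Phi)-T(X,Y;B^\dagger\Phi).
\label{covT}
\end{equation}
Take $B=G_i$ and $(X,Y;\Phi)=(\Psi_j,\Psi_l;\Psi'_k)$. The left-hand side is zero. Lemma 2 and Eq.~(\ref{covK}) give $K(G_i\Psi_l,\Psi'_k)=K(\Psi_l,G_i^\dagger\Psi'_k)$, so the last two terms cancel by Eq.~(\ref{T}). Hence $T(G_i\Psi_j,\Psi_l;\Psi'_k)=0$, which is the second condition.

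This argument holds for any four distinct indices, and also with bras and kets exchanged. Therefore
\[
T(G_i^\dagger\Psi'_k,\Psi'_l;\Psi_j)=T(\Psi'_k,G_i^\dagger\Psi'_l;\Psi_j)=0 .
\]
Equation (\ref{covT}), with $B=G_i^\dagger$ and $(X,Y;\Phi)=(\Psi'_k,\Psi'_l;\Psi_j)$, now gives $T(\Psi'_k,\Psi'_l;G_i\Psi_j)=0$. This is the third condition. $\square$

For a word $w=i_1\ldots i_m$ with distinct letters, put $G_w:=G_{i_1}\cdots G_{i_m}$. The empty word gives the identity. Apply Lemma 3 to the letters of $w$ from right to left, always modifying the ket $\Psi_k$, and then apply Lemma 2. This yields
\begin{equation}
\Psi'_j\perp_2G_w\Psi_k,\qquad[G_i,K(G_w\Psi_k,\Psi'_j)]=0,
\label{dressed}
\end{equation}
for distinct indices $i,j,k$ that do not occur in $w$.

\subsection{The cycle rule}

For distinct indices, define
\[
c(i_1,\ldots,i_m):=\langle\Psi'_{i_1}|G_{i_2}\cdots G_{i_m}|\Psi_{i_1}\rangle .
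\]
This weight is invariant under cyclic rotation. Indeed, $K(\Psi_k,\Psi'_j)$ commutes with every $G_i$ for $i\neq j,k$. So Eq.~(\ref{swap}) and repeated use of Eq.~(\ref{assoc}) give
\[
c(j,k,w)=\langle\Psi'_k|G(G_w\Psi_j,\Psi'_j)|\Psi_k\rangle=\langle\Psi'_k|G_wG_j|\Psi_k\rangle=c(k,w,j).
\]

Let $\{1,\ldots,r\}$ be the disjoint union of $C$ and $E$. A \emph{diagram} on $(C,E)$ is a collection of cycles, together with a possibly empty word $w_k$ for each $k\in E$. Their letters are the elements of $C$, each used exactly once.

\textbf{Proposition 1:} For a jointly $2$-orthogonal system,
\begin{equation}
\iota_{\Psi'_C}\Psi=\sum_{\text{diagrams}}(-1)^{|C|-\#\text{cycles}}\prod_{\text{cycles }\gamma}c(\gamma)\ \bigwedge_{k\in E}G_{w_k}\Psi_k .
\label{rule}
\end{equation}
In particular, $E=\emptyset$ gives Eq.~(\ref{main}).\\
\textbf{Proof:} We use induction on $|C|$, for all such systems at once. The case $C=\emptyset$ is trivial. Choose $i\in C$ and apply $\iota_{\Psi'_{C\setminus i}}$ to Eq.~(\ref{step}). By Lemma 3, the induction hypothesis applies to each term. The first term produces the diagrams in which $i$ is a cycle by itself.

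In the term indexed by $j$, the ket of group $j$ is $G_i\Psi_j$ and its operator is $G(G_i\Psi_j,\Psi'_j)$. A diagram on $(C\setminus i,E)$ falls under one of three cases.
\begin{enumerate}
\item The index $j$ is in $E$. Its factor is $G_{w_j}G_i\Psi_j$, so $i$ is appended to $w_j$.
\item The index $j$ lies on a cycle. By rotation invariance in the modified system, we may write this cycle as $(j,w)$. Its weight is $\langle\Psi'_j|G_wG_i|\Psi_j\rangle=c(j,w,i)$.
\item The index $j$ lies in a word $w_k=u\,j\,v$. By Eqs.~(\ref{dressed}) and (\ref{assoc}),
\[
G_u\,G(G_i\Psi_j,\Psi'_j)\,G_v\Psi_k=G_uG_iG_jG_v\Psi_k .
\]
\end{enumerate}
Read each word $w_k$ as being followed by $k$. In all three cases we obtain the diagram of the original system in which $i$ is inserted just before $j$. The number of cycles is unchanged, so the minus sign in Eq.~(\ref{step}) is the one required. Every diagram in which $i$ is not a cycle by itself arises exactly once, with $j$ the successor of $i$. $\square$

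Example 1: For one-particle groups the constraint is empty, and $G_i$ acts on $\mathcal H$ as $|\Psi_i\rangle\langle\Psi'_i|$. Equation (\ref{main}) is then L\"owdin's determinant.

Example 2: Let $\Gamma_1,\ldots,\Gamma_r$ be anticommuting Hermitian matrices of order $m$, with $\Gamma_i^2=1$. Take $\Psi'_i=\Psi_i=m^{-1/2}\sum(\Gamma_i)_{\mu\nu}\,\chi_\mu\wedge\bar\chi_\nu$, on $2m$ orthonormal spin-orbitals. The conditions (\ref{local}) read $\tr\Gamma_j\Gamma_k=0$ and $\Gamma_j\Gamma_k\Gamma_l+\Gamma_l\Gamma_k\Gamma_j=0$, and they hold. Since $G_i\Psi_j=(2/m)\Psi_j$, we find $\|\Psi\|^2=\prod_{k=0}^{r-1}(1-2k/m)$.

Example 3: Give each group its own orbitals, and let all groups share a further set of orbitals. Allow any combination of determinants with at most one shared orbital occupied. By Eq.~(\ref{kill}) the system is jointly $2$-orthogonal. The rule thus covers strongly orthogonal groups of any size, supplemented by all single excitations into a common virtual space.

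\section{Application to matrix elements}

Each group function is now given as a list of at most $L$ determinants $\phi_I$ with their coefficients. Costs are counted in arithmetic operations. An $s$-particle operator is given by its coefficients in second quantization, and $s$ is fixed; for the Coulomb interaction $s=2$.

\subsection{Exact evaluation}

Evaluating Eq.~(\ref{rule}) term by term is wasteful, and the functions $G_w\Psi_k$ can contain many more than $L$ determinants. Both problems are avoided by accumulating the eliminations in one orbital transformation.

\textbf{Proposition 2:} For a jointly $2$-orthogonal system, the overlap $\langle\Psi'|\Psi\rangle$ and the matrix element $\langle\Psi'|V|\Psi\rangle$ of an $s$-particle operator can be computed exactly in $2^r\poly(r,d,L)$ operations, with polynomial memory. The polynomial does not depend on the group sizes.\\
\textbf{Proof:} We first reduce both quantities to partial contractions. By the anticommutation relations, $V^\dagger$ is a combination of $O(d^{2s})$ products of at most $s$ operators $a_\mu^\dagger a_\nu$. Each of these operators is a derivation, and maps a determinant to zero or to a signed determinant. So each product maps $\Psi'$ to a sum of at most $r^s$ terms $\Psi'_C\wedge\Theta$. Here the complement $E$ of $C$ has at most $s$ elements, and $\Theta$, the product of the modified factors, has at most $L^s$ determinants. It is enough to compute
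\begin{equation}
\langle\Psi'_C\wedge\Theta|\Psi\rangle=\langle\Theta|\iota_{\Psi'_C}\Psi\rangle .
\label{reduce}
\end{equation}
The overlap is the case $E=\emptyset$, $\Theta=1$. Renumber the groups so that $C=\{1,\ldots,m\}$.

We work over the commutative ring $R=\mathbb C[x_1,\ldots,x_m]/(x_1^2,\ldots,x_m^2)$, extending all operations $R$-linearly in the kets. For a $d\times d$ matrix $M$, let $\widehat M$ apply $M$ to every orbital of a determinant. Start from $M_0=1$ and $z_0=1$, and set
\begin{equation}
\begin{aligned}
X_k&=\widehat M_{k-1}\Psi_k,&(g_k)_{\mu\nu}&=\langle a_\nu\Psi'_k|a_\mu X_k\rangle,\\
M_k&=(1-x_kg_k)M_{k-1},\qquad&z_k&=(1+x_k\langle\Psi'_k|X_k\rangle)\,z_{k-1}.
\end{aligned}
\label{algo}
\end{equation}
Write $x^U=\prod_{i\in U}x_i$. We claim that, for every $S\subseteq\{k+1,\ldots,r\}$,
\begin{equation}
Y_k(S):=\sum_{U\subseteq\{1,\ldots,k\}}x^U\,\iota_{\Psi'_U}(\Psi_U\wedge\Psi_S)=z_k\widehat M_k\Psi_S .
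\label{invariant}
\end{equation}
This is clear for $k=0$. Assume it for $k-1$. Then $Y_{k-1}(S\cup k)=X_k\wedge Y_{k-1}(S)$, because $\widehat M_{k-1}$ is multiplicative. Each coefficient of $Y_{k-1}(S)$ is a contraction of a product that omits group $k$, so it is $2$-orthogonal to $\Psi'_k$. Lemma 1 and $x_k^2=0$ give
\begin{align*}
Y_k(S)&=Y_{k-1}(S)+x_k\,\iota_{\Psi'_k}\big(X_k\wedge Y_{k-1}(S)\big)\\
&=\big(1+x_k\langle\Psi'_k|X_k\rangle\big)\big(1-x_kG(X_k,\Psi'_k)\big)Y_{k-1}(S).
\end{align*}
Again because $x_k^2=0$, the operator $1-x_kG(X_k,\Psi'_k)$ applies $1-x_kg_k$ to every orbital. This proves Eq.~(\ref{invariant}). The quantity (\ref{reduce}) is therefore the coefficient of $x_1\cdots x_m$ in $z_m\langle\Theta|\widehat M_m\Psi_E\rangle$.

The functions $X_k$ need never be expanded, since $\langle\phi_I|\widehat M\phi_J\rangle$ is a minor of $M$. The scalar $\langle\Psi'_k|X_k\rangle$ and each entry $(g_k)_{\mu\nu}=\langle a_\mu^\dagger a_\nu\Psi'_k|\widehat M_{k-1}\Psi_k\rangle$ involve at most $L^2$ minors. The final scalar product involves at most $L^{2s}$. Determinants over a commutative ring can be computed in polynomially many operations without division \cite{Berkowitz}. The whole calculation is thus a sequence of $\poly(r,d,L)$ additions and multiplications.

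Read over $\mathbb C[x_1,\ldots,x_m]$, this sequence defines a polynomial $F$ with the same coefficient of $x_1\cdots x_m$. We extract it by inclusion and exclusion, as in Ryser's formula \cite{Ryser}:
\[
[x_1\cdots x_m]F=\sum_{U\subseteq C}(-1)^{m-|U|}\,[t^m]F(t\mathbf 1_U),
\]
where $\mathbf 1_U$ is the indicator vector of $U$. Indeed, the sum keeps the monomials of degree $m$ that contain all $m$ variables. Each of its $2^m$ terms is obtained by running the sequence in $\mathbb C[t]/(t^{m+1})$, in polynomial time and memory. $\square$

For integer data, the calculation can be done modulo an integer with polynomially many digits, so the bound also holds for bit operations. It replaces the $L^r$ products of the direct expansion by a factor $2^r$. For constrained geminals it also improves on the factor $4^r$ obtained from \cite{KN}.

\subsection{Cost of the hierarchy}

For square matrices $A_1,\ldots,A_r$ of the same order, consider the mixed discriminant
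\begin{equation}
\begin{split}
\mathcal D(A_1,\ldots,A_r)&:=[x_1\cdots x_r]\det\Big(1+\sum_ix_iA_i\Big)\\
&=\sum_{\pi\in\mathfrak S_r}\sgn(\pi)\prod_{(i_1\ldots i_m)\in\pi}\tr(A_{i_1}\cdots A_{i_m}).
\end{split}
\label{MD}
\end{equation}
The second form follows from $\det=\exp\tr\ln$. We allow the order to exceed $r$. Diagonal matrices of order $r$ give the permanent. The link between mixed discriminants and exterior products, and the $\#\mathrm P$-hardness of unconstrained products of two-forms, are due to Gurvits and Ivanov \cite{Gurvits,Ivanov}. The next proposition determines how much of this difficulty remains under the constraints.

We use two known results. Counting the perfect matchings of a $3$-regular bipartite graph is $\#\mathrm P$-hard \cite{DL}. In a graph whose edges carry $r$ colours, counting the matchings with exactly one edge of each colour is $\#\mathrm W[1]$-hard with parameter $r$ \cite[Theorem 1.2]{CM}. The second statement excludes a running time $f(r)$ times a polynomial, for any computable $f$, unless $\mathrm{FPT}=\#\mathrm W[1]$.

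\textbf{Proposition 3:}
\begin{enumerate}
\item[(a)] Fix $n\geq2$. The overlap of jointly $2$-orthogonal systems with $n_i\leq n$, and the mixed discriminant (\ref{MD}), reduce to each other in polynomial time with the same $r$.
\item[(b)] Computing $\|\Psi\|^2$ is $\#\mathrm P$-hard for jointly $2$-orthogonal singlet geminals, even within the 2D-block model of \cite{CPA}.
\item[(c)] For every $p\geq3$, computing $\|\Psi\|^2$ for jointly $p$-orthogonal groups is $\#\mathrm W[1]$-hard with parameter $r$. This holds for three-particle groups that are also pairwise $2$-orthogonal.
\end{enumerate}
\textbf{Proof:} (a) Given the $A_i$, introduce new orbitals $t_{i\mu}$ and set
\[
\Psi'_i=\sum_\mu t_{i\mu}\wedge\phi_\mu,\qquad\Psi_i=\sum_\mu t_{i\mu}\wedge A_i\phi_\mu .
\]
This is a case of Example 3. The operator $G_i$ acts as $A_i$ on the $\phi_\mu$, and as zero on the $t_{j\mu}$ for $j\neq i$. So the cycle weights are the traces in Eq.~(\ref{MD}), and the overlap is $\mathcal D$.

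Conversely, let a system be given. On $\mathbb C^r$, with basis $e_1,\ldots,e_r$, define $Qe_k=e_{k+1}$ with $e_{r+1}=0$, and $Pe_k=e_1$. Then $\tr Q^m=0$ and $\tr(PQ^{m-1})=1$ for $1\leq m\leq r$. Let $A_i$ act on the $j$th summand of $\bigoplus_j(\wedge^{n_j}\mathcal H\otimes\mathbb C^r)$ as
\[
G_i\otimes Q\quad(i<j),\qquad|\Psi_j\rangle\langle\Psi'_j|\otimes P\quad(i=j),\qquad0\quad(i>j).
\]
For distinct indices, only the summand $j=\max(i_1,\ldots,i_m)$ contributes to $\tr(A_{i_1}\cdots A_{i_m})$. Its contribution is $c(i_1,\ldots,i_m)$, by rotation invariance. Proposition 1 identifies $\mathcal D$ with the overlap. The order of these matrices is polynomial for fixed $n$.

(b) Take a $3$-regular bipartite graph with $r$ vertices on each side. Give each right vertex its own block of four spin-orbitals, and assign to its three edges the geminals
\[
\chi_1\wedge\bar\chi_1+\chi_2\wedge\bar\chi_2,\qquad
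\chi_1\wedge\bar\chi_1-\chi_2\wedge\bar\chi_2,\qquad
\chi_1\wedge\bar\chi_2+\chi_2\wedge\bar\chi_1 .
\]
These are the block types $I_2,\sigma_z,\sigma_x$ of \cite{CPA}. They are orthogonal, have squared norm $2$, and the product of any two distinct ones vanishes. Let $\Psi_i$ be the sum of the geminals on the edges at the left vertex $i$.

A nonzero term of $\Psi_S$ has at most one geminal in each block. If $i\notin S$, contracting it with any geminal of group $i$ gives zero, so the constraint holds. The nonzero terms of $\Psi$ correspond to perfect matchings, and they are mutually orthogonal. Thus $\|\Psi\|^2$ is $2^r$ times the number of perfect matchings.

(c) Given a simple graph with $r$ edge colours, take an orbital $\phi_v$ for each vertex and an orbital $t_e$ for each edge. Orient the edges arbitrarily and set
\[
\Psi_i=\sum_{e=uv\text{ of colour }i}t_e\wedge\phi_u\wedge\phi_v .
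\]
Every determinant of $\Psi_i$ contains an orbital absent from all other groups. Hence $\iota_{\Psi_i}\Psi_S=0$ for $i\notin S$. This is joint $3$-orthogonality, which implies all higher levels. Determinants from different groups share at most one orbital, so the groups are pairwise $2$-orthogonal. The nonzero terms of $\Psi$ are distinct signed determinants, one for each matching with one edge of each colour. Their number is $\|\Psi\|^2$. $\square$

For groups of at most $n$ particles, the worst-case cost of the overlap is now classified at every level:
\begin{center}
\begin{tabular}{lll}
\hline
Level and size & Upper bound & Hardness\\
\hline
$p=1$, or $n=1$ & polynomial \cite{Lowdin,McWeeny} & \\
$p=2$, $n\geq2$ & $2^r\poly$ & $\#\mathrm P$-hard\\
$p\geq3$, $n=2$ & $4^r\poly$ \cite{KN} & $\#\mathrm P$-hard\\
$p\geq3$, $n\geq3$ & $L^{O(r)}\poly$, by expansion & $\#\mathrm W[1]$-hard\\
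\hline
\end{tabular}
\end{center}
Part (c) also shows that the joint constraint in Proposition 2 cannot be weakened to a pairwise one, unless $\mathrm{FPT}=\#\mathrm W[1]$. The 2D-block model has been described as having polynomial complexity \cite{Review}. By part (b), this cannot hold for its exact evaluation in general, unless all of $\#\mathrm P$ is computable in polynomial time.

\subsection{Weakly overlapping groups}

The cycle rule also leads to controlled approximations for large $r$. Let the system be jointly $2$-orthogonal, with $\Psi'_i=\Psi_i$ and $\|\Psi_i\|=1$. Let $D_i$ be the one-particle density matrix of $\Psi_i$, of trace $n_i$. Set $\epsilon_{ii}=0$ and, for $i\neq j$,
\[
\epsilon_{ij}:=\|K(\Psi_i,\Psi_j)\|=(\tr D_iD_j)^{1/2},\qquad\delta_j:=\sum_k\epsilon_{jk}^2 .
\]
These numbers are controlled by the Araki angles of \cite{CC}. Let $P_i$ project on $\mathcal I^1[\Psi_i]$, and let $\theta_{ij}$ be the smallest angle between $\mathcal I^1[\Psi_i]$ and $\mathcal I^1[\Psi_j]$. Since $D_j\leq P_j$, we have $\epsilon_{ij}^2\leq\tr(D_iP_iP_jP_i)\leq n_i\cos^2\theta_{ij}$.

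\textbf{Lemma 4:} For distinct indices $i_0,\ldots,i_m$, with $m\geq1$,
\begin{equation}
\|K(G_{i_{m-1}}\cdots G_{i_1}\Psi_{i_0},\Psi_{i_m})\|\leq2^{m-1}\epsilon_{i_0i_1}\cdots\epsilon_{i_{m-1}i_m}.
\label{path}
\end{equation}
Consequently, for $m\geq2$,
\begin{equation}
|c(i_1,\ldots,i_m)|\leq2^{m-2}\epsilon_{i_1i_2}\epsilon_{i_2i_3}\cdots\epsilon_{i_mi_1}.
\label{cyclebound}
\end{equation}
\textbf{Proof:} The case $m=1$ of Eq.~(\ref{path}) is the definition. For the induction step, let $X=G_w\Psi_j$, with $j,k,l$ distinct and absent from $w$. Write $K=K(X,\Psi_k)$. Equation (\ref{KB}) reads
\[
K(G_lX,\Psi_k)=G_lK+K(X,\Psi_l)K(\Psi_l,\Psi_k).
\]
The second term has norm at most $\epsilon_{kl}\|K(X,\Psi_l)\|$. For the first, choose orbitals in which $G_l=\sum\lambda_\mu a_\mu^\dagger a_\mu$, with $\lambda_\mu\geq0$. By Eq.~(\ref{dressed}), $G_lK=KG_l$ and $X\perp_2\Psi_k$. Using Eq.~(\ref{defect}),
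\begin{align*}
\|G_lK\|^2&=\tr(K^\dagger G_lKG_l)=\sum_{\mu,\nu}\lambda_\mu\lambda_\nu\|K(a_\mu X,a_\nu\Psi_k)\|^2\\
&\leq\sum_{\mu,\nu}\lambda_\mu\lambda_\nu\|a_\mu X\|^2\|a_\nu\Psi_k\|^2\\
&=\langle X|G_l|X\rangle\langle\Psi_k|G_l|\Psi_k\rangle=\|K(X,\Psi_l)\|^2\,\epsilon_{kl}^2 .
\end{align*}
So $\|K(G_lX,\Psi_k)\|\leq2\epsilon_{kl}\|K(X,\Psi_l)\|$, which proves Eq.~(\ref{path}). By Eq.~(\ref{swap}), $c(j,k,w)=\tr[K(\Psi_k,\Psi_j)K(G_w\Psi_j,\Psi_k)]$. The Cauchy--Schwarz inequality gives Eq.~(\ref{cyclebound}). $\square$

Let $N_S(z)$ be the sum (\ref{main}) for the groups in $S$, with an extra factor $z^m$ for each cycle of length $m\geq2$. Then $N_S(0)=1$ and $N_S(1)=\|\Psi_S\|^2$. Write $N$ for the polynomial of the full system, and $\ln N(z)=\sum_{m\geq2}b_mz^m$ near $0$. Join $i$ and $j$ in the \emph{overlap graph} when $\epsilon_{ij}\neq0$, and let $\Delta$ be its maximum degree.

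Lemma 4 allows us to use Dobrushin's inductive argument \cite{Dobrushin}, and then the Taylor truncation method of Barvinok \cite{Barvinok} and of Patel and Regts \cite{PR}.

\textbf{Proposition 4:} Fix $0<\kappa<1/4$, and suppose that $\sum_j\epsilon_{ij}\leq\kappa$ for all $i$.
\begin{enumerate}
\item[(a)] For any number of groups, of any sizes,
\[
\prod_j(1-4\delta_j)\leq\|\Psi\|^2\leq1,\qquad
\ln\|\Psi\|^2=\sum_{m\geq2}b_m,\qquad|b_m|\leq r(4\kappa)^m .
\]
\item[(b)] For $0<\eta<1/2$, the squared norm can be computed deterministically to relative error $\eta$ in $(\Delta+2)^{O(\log(r/\eta))}\poly(r,d,L)$ operations.
\item[(c)] For bounded group sizes, the same bound holds for computing any element of the $s$-particle reduced density matrix of $\Psi/\|\Psi\|$ to absolute error $\eta$.
\end{enumerate}
The cost is thus polynomial for bounded $\Delta$, and quasi-polynomial in general.

\textbf{Proof:} (a) We show by induction on $|S|$ that, for $|z|\leq1/(4\kappa)$ and $j\in S$,
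\begin{equation}
N_S(z)\neq0,\qquad\left|\frac{N_S(z)}{N_{S\setminus j}(z)}-1\right|\leq4|z|^2\delta_j\leq\frac14 .
\label{ratio}
\end{equation}
The last inequality follows from $\delta_j\leq\kappa^2$. Sorting permutations by the cycle through $j$ gives
\[
N_S=N_{S\setminus j}+\sum_{\gamma\ni j,\ |\gamma|\geq2}(-1)^{|\gamma|-1}z^{|\gamma|}c(\gamma)\,N_{S\setminus\gamma}.
\]
By induction, $|N_{S\setminus\gamma}/N_{S\setminus j}|\leq(4/3)^{|\gamma|-1}$. The symmetric matrix $\epsilon$ has spectral radius at most $\kappa$, so $(\epsilon^m)_{jj}\leq\kappa^{m-2}\delta_j$. With Eq.~(\ref{cyclebound}), the quantity to be bounded is at most
\[
\sum_{m\geq2}|z|^m2^{m-2}\Big(\frac43\Big)^{m-1}\kappa^{m-2}\delta_j
\leq\frac43|z|^2\delta_j\sum_{l\geq0}\Big(\frac23\Big)^l=4|z|^2\delta_j .
\]
This proves Eq.~(\ref{ratio}). At $z=1$ it gives the lower bound on the norm. The upper bound follows by iterating Eq.~(\ref{defect}). Moreover, $\ln N$ is a sum of $r$ logarithms of such ratios. It is analytic on the disc, where its modulus is at most $r\ln(4/3)<r$. Cauchy's estimate gives the bound on $b_m$.

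(b) By (a), it suffices to compute $b_2,\ldots,b_m$ for some $m=O(\log(r/\eta))$. M\"obius inversion gives
\[
\ln N=\sum_Uf_U,\qquad f_U:=\sum_{S\subseteq U}(-1)^{|U\setminus S|}\ln N_S .
\]
Temporarily give each group its own variable, so that a cycle $\gamma$ of length at least $2$ carries $\prod_{i\in\gamma}z_i$. Then $f_U$ collects the monomials of $\ln N$ that involve exactly the variables in $U$. In particular, $f_U=O(z^{|U|})$. If $U$ is disconnected in the overlap graph, then $N_U$ factorizes by Eq.~(\ref{cyclebound}), and $f_U=0$.

Only connected sets of size at most $m$ are therefore needed. Each is the vertex set of a walk of at most $2m$ steps, so they can be listed from $r(\Delta+1)^{2m}$ candidates. For their subsets $S$, Eq.~(\ref{main}) gives
\[
N_S(z)=\sum_{W\subseteq S}z^{|W|}(1-z)^{|S\setminus W|}\,\|\Psi_W\|^2 .
\]
Proposition 2 supplies these norms. Each $f_U$ is thus obtained to order $m$ in $2^{O(m)}\poly(r,d,L)$ operations.

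(c) As in the proof of Proposition 2, a density matrix element is a signed sum of $O(r^s)$ quantities $\langle\Theta|\iota_{\Psi_C}\Psi\rangle/\|\Psi\|^2$. Here $|E|\leq s$, and $\Theta$ is a product of $|E|$ functions of norm at most $1$. Summing over the cycles in Eq.~(\ref{rule}) expresses this quantity as
\begin{equation}
\sum_{(w_k)_{k\in E}}(-1)^{|w|}\,\frac{\|\Psi_{C\setminus w}\|^2}{\|\Psi\|^2}\,
\Big\langle\Theta\Big|\bigwedge_{k\in E}G_{w_k}\Psi_k\Big\rangle ,
\label{expect}
\end{equation}
where the words are disjoint and $w$ is the set of all their letters. The ratio of norms is at most $(4/3)^{s+|w|}$, by Eq.~(\ref{ratio}).

On states of at most $n$ particles we have $0\leq G_l\leq n$, so $\|G_lX\|\leq\sqrt n\,\|K(X,\Psi_l)\|$. Equation (\ref{path}) then bounds the sum of $\|G_v\Psi_k\|$ over words $v$ of length $\ell$ by $\sqrt n\,(2\kappa)^\ell$. The norm of a product of at most $s$ such states is at most $\sqrt{(sn)!}$ times the product of their norms. So the terms of Eq.~(\ref{expect}) with $|w|=\ell$ have total modulus $O\big((\ell+1)^s(2/3)^\ell\big)$, with a constant depending only on $n$ and $s$.

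We may therefore truncate at $\ell=O(\log(r/\eta))$. Only words that follow paths of the overlap graph contribute, and there are $(\Delta+2)^{O(\ell)}$ choices of them. For bounded $n$, each scalar product is computed in polynomial time. Finally, apply (b) to the subsystems to obtain the ratios with relative error a sufficiently small multiple of $\eta/r^s$. This suffices because the sum of the moduli in Eq.~(\ref{expect}) is bounded. $\square$

Small $\epsilon_{ij}$ alone would not give these conclusions. For $r$ copies of a normalized geminal with $d$ equally occupied orbitals, $\epsilon_{ij}=2/\sqrt d$ tends to zero as $d$ grows, while $\|\Psi\|^2$ tends to $r!$. It is the constraint that lets one-particle density matrices control all exchange processes.

\section{Conclusion and prospects}

Joint $2$-orthogonality is preserved when one group is eliminated and its density operator acts on another. The truncation of \cite{CC} can therefore be iterated to the end, and it yields a closed rule for groups of any size, with no assumption of block structure. Matrix elements cost $2^r$ times a polynomial. For weakly overlapping groups of bounded size with boundedly many neighbours, norms and reduced density matrices, and hence energies, can be approximated in polynomial time. At the higher levels of the hierarchy, already for three-particle groups, the worst-case exponent of the input size cannot be made independent of $r$ unless $\mathrm{FPT}=\#\mathrm W[1]$.

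We do not claim that the threshold $1/4$ or the base $2$ is optimal. The base for the permanent has recently been lowered \cite{Curticapean}. By Proposition 3(a), any such progress on the mixed discriminant (\ref{MD}) would carry over to overlaps of groups of bounded size. We leave open whether the matrices in that reduction can be chosen positive semidefinite when bra and ket coincide. The variational accuracy of jointly $2$-orthogonal groups larger than pairs also remains to be assessed on molecules.

\end{document}
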